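\documentclass[11pt]{article}

\usepackage{times,amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\def\G{{\sf G}}
\def\wG{\widehat{\sf G}}
\def\HH{{\sf H}}
\def\NN{{\sf N}}
\def\LL{{\sf L}}
\def\DD{{\sf D}}
\def\e{{\sf e}}
\def\m{{\sf m}}
\def\wm{\widehat{\sf m}}
\def\Op{{\sf Op}}
\def\PW{{\rm PW}}
\def\TT{{\mathcal T}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Small doubling on the unitary dual:\\
a Freiman theorem for type I locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
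\maketitle

\begin{abstract}
Let $\G$ be a second countable unimodular group of type I. In the
operator-valued calculus on $\G\times\wG$, a frequency region is a field $P$ of
projections over $\wG$. Such regions have a Plancherel size $|P|$, and they can
be added by means of the tensor product. We prove a Freiman theorem for them,
with constants independent of $\G$. If $|P\boxplus P|\le K|P|$, then $P$ has a
majorant of comparable mass whose kernel lives on a $K^{O(1)}$-approximate
subgroup of $\G$. Moreover, a set of translations of measure at least
$\exp(-(K/\eps)^{O(1)})/|P|$ moves every unit vector with spectrum in $P$ by at
most $\eps$. This yields a duality between approximate subgroups of $\G$ and of
$\wG$, and a description of all subsets of $\wG$ of small doubling. For a finite
group, these are exactly the dense subsets of sets induced from a set of small
doubling of linear characters of a normal subgroup. We apply the results to
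norms of pseudo-differential operators and to McKay graphs.
\end{abstract}

\tableofcontents

%---------------------------------------------------------------
\section{Introduction}
%---------------------------------------------------------------

Let $\G$ be a second countable unimodular group of type I, with Haar measure
$\m$, and let $\wm$ be the Plancherel measure on its unitary dual $\wG$.
M\u antoiu and Ruzhansky \cite{MR} constructed a global quantization $\Op$ in
which $\wG$ is the space of frequencies and symbols are operator-valued. The
indicator function of a frequency region becomes a measurable field
$P=(P(\xi))_{\xi\in\wG}$ of orthogonal projections, which we call a {\it band}.
Its size is
$$
|P|:=\int_{\wG}{\rm rank}\,P(\xi)\,d\wm(\xi).
$$
Although $\wG$ is not a group, bands can be added. The sum $P\boxplus Q$ is the
smallest band containing the spectrum of every product $uv$, where $u$ has
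spectrum in $P$ and $v$ has spectrum in $Q$. This article is about the condition
\begin{equation}\label{doubling}
|P\boxplus P|\le K|P|,\qquad 0<|P|<\infty .
\end{equation}

On $\mathbb R^n$, frequency balls satisfy \eqref{doubling}, and this is basic to
the dyadic treatment of products and of H\"ormander classes. In \cite{MR} symbol
classes on general groups are left for later work, and it is observed that
composing Weyl operators leads to tensor products of representations. This
raises a structural question: which frequency regions are almost closed under
tensor products, and what do they force upon the group?

\medskip
For Abelian $\G$ this is Freiman's problem, solved for finite subsets of
arbitrary Abelian groups by Green and Ruzsa \cite{GR}. There are two ways of
dropping commutativity. The first replaces $\wG$ by a non-Abelian group, and the
answer is the theorem of Breuillard, Green and Tao \cite{BGT}, extended to
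locally compact groups by Carolino \cite{Ca}. The second makes $\G$ non-Abelian,
and it is the one we treat.

The closest earlier work concerns sets $A$ of irreducible representations of a
finite or compact group, where $|A|=\sum_{\xi\in A}(\dim\xi)^2$. Larsen, Shalev
and Tiep \cite{LST} proved growth theorems for this quantity in finite
quasisimple groups of Lie type and in compact semisimple Lie groups. They also
noted that growth fails in extraspecial groups. Sellke \cite{Se2} characterised
the finite groups in which sets of positive Plancherel density cover $\wG$ after
a few tensor multiplications, with obstructions induced from Abelian normal
subgroups. Linear analogues of the theorems of Kneser and Freiman near minimal
doubling appear in \cite{HLX,BCZ}, and products of ideals of finite group
algebras are studied in \cite{BWZ}. We know of no earlier inverse theorem for
\eqref{doubling} with $K$ arbitrary, even for sets of characters of a general
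finite group.

\medskip
Our answer is expressed through the {\it Bohr sets}
\begin{equation}\label{bohr}
Z_\eps(P):=\big\{x\in\G\mid \|(\xi(x)-1)P(\xi)\|\le\eps\ \text{ for almost every }\xi\big\}.
\end{equation}
The uncertainty principle gives $\m(Z_\eps(P))\,|P|\le4$ for $\eps\le1$. We show
that small doubling forces near equality: if \eqref{doubling} holds with
$K\ge2$, then
\begin{equation}\label{mainintro}
\m\big(Z_\eps(P)\big)\,|P|\ \ge\ \exp\big(-(K/\eps)^{C}\big),
\end{equation}
with an absolute constant $C$. Thus $P$ is the frequency side of a phase-space
cell $Z_\eps(P)\times P$ of volume comparable to one, and the spatial side of
this cell is an approximate group.

\medskip
The argument has two parts.

1. The kernel of $P$ has large $L^4$-norm; for characters this computation is
in \cite{LST,Se1}. Tao's non-commutative Balog--Szemer\'edi--Gowers theorem
\cite{Tao} then produces an approximate subgroup of $\G$. At this stage only a
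proportion $K^{-C}$ of $P$ is under control.

2. One has to pass to all of $P$. In the Abelian case this is done by covering
with translates, but a representation of large dimension does not act on $\wG$
as a translation. We use instead an operator inequality, Lemma \ref{majorant},
which majorises the whole of $P$ by a localisation of the kernel of
$P\boxplus P$. Its model is the classical inequality
$1_A\le 1_{A+B}*1_{-B}/|B|$. An almost-periodicity argument, in the spirit of
Croot--Sisask \cite{CS} and Sanders \cite{Sa}, then gives \eqref{mainintro}.

\medskip
The results can be listed as follows.

\begin{itemize}
\item Theorem \ref{main} proves \eqref{mainintro}, together with a majorant
theorem whose bounds are polynomial in $K$. An exponential loss in
\eqref{mainintro} is unavoidable.
\item Theorem \ref{iff} shows that large Bohr sets characterise a stable form of
small doubling. By Proposition \ref{converse}, every approximate subgroup of $\G$
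occurs, up to commensurability.
\item Theorems \ref{duality} and \ref{structure} describe all subsets of $\wG$ of
small doubling. They are governed by a normal subquotient of $\G$ which is a
central product of an Abelian group and a compact semisimple Lie group.
\item For finite groups, Theorem \ref{finite} reduces the problem completely and
effectively to the Abelian Freiman theorem. Neither \cite{BGT} nor the
classification of finite simple groups is used there.
\item We determine the norm of $\Op(g\otimes P)$ up to a factor $K^C$, and we
show that a McKay graph of large diameter forces a large Abelian normal subgroup.
\end{itemize}

We do not construct symbol classes here, and we make no attempt to optimise the
exponent $C$.

%---------------------------------------------------------------
\section{Framework}
%---------------------------------------------------------------

We fix the notation and establish the elementary properties of bands. The letter
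$C$ denotes absolute constants, which may change from line to line, and always
$K\ge2$.

\subsection{General}

As in \cite{MR}, a group is {\it admissible} if it is locally compact, second
countable, unimodular and of type I. Throughout, $\G$ is admissible, with unit
$\e$. For the facts in this subsection see \cite{Di,Ey,Fu}.

Let $\mathscr B(\wG)$ be the von Neumann algebra of essentially bounded fields of
operators, with the trace $\TT(a):=\int{\rm Tr}_\xi[a(\xi)]\,d\wm(\xi)$. The
Fourier transform $\widehat u(\xi):=\int u(x)\xi(x)^*d\m(x)$ satisfies
$\|u\|_2^2=\TT(\widehat u^{\,*}\widehat u)$. We identify $a\in\mathscr B(\wG)$
with the operator $\Op(a)$ on $L^2(\G)$, which multiplies $\widehat u$ on the
left by $a$. Then $\widehat k$ acts by $u\mapsto u*k$, and the field $(\xi(x))_\xi$
acts by the right translation $[R(x)u](y):=u(yx)$. The operators $R(x)$ generate
$\mathscr B(\wG)$.

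The Fourier algebra $A(\G)\subset\mathcal C_0(\G)$ consists of the functions
$u(x)=\TT(R(x)\widehat u)$ with $\TT(|\widehat u|)<\infty$. The normal
functionals on $\mathscr B(\wG)$ are the maps $\omega_u(a):=\TT(a\widehat u)$
with $u\in A(\G)$, and $\omega_u$ is determined by $\omega_u(R(x))=u(x)$. By
Plancherel's theorem,
\begin{equation}\label{pairing}
\omega_u(\widehat k)=\int_\G u(x)k(x^{-1})\,d\m(x)
\end{equation}
whenever $u\in A(\G)\cap L^2(\G)$, $k\in L^2(\G)$ and $\widehat k$ is bounded.

A {\it $K$-approximate group} is a symmetric, open, relatively compact
neighbourhood $\Lambda$ of $\e$ such that $\Lambda^2$ is covered by at most $K$
left translates of $\Lambda$. Then $\Lambda^2$ is a $K^2$-approximate group and
$\m(\Lambda^n)\le K^{n-1}\m(\Lambda)$. We use the following form of the
Balog--Szemer\'edi--Gowers theorem, valid in every unimodular group.

\begin{Theorem}[Tao {\cite[Section 5]{Tao}}]\label{bsg}
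Let $\Omega\subset\G$ be non-empty, open and relatively compact, with
$\|1_\Omega*1_\Omega\|_2^2\ge\m(\Omega)^3/K$. Then there are a
$K^C$-approximate group $\Gamma$ and $x_0\in\G$ such that
$\m(\Gamma)\le K^C\m(\Omega)$ and $\m(\Omega\cap x_0\Gamma)\ge K^{-C}\m(\Omega)$.
\end{Theorem}

\subsection{Bands and their sums}

A {\it band} is a projection $P\in\mathscr B(\wG)$, and $|P|:=\TT(P)$. Its range
in $L^2(\G)$ is denoted by $\PW(P)$. These Paley--Wiener spaces are exactly the
closed left-invariant subspaces of $L^2(\G)$.

We call $P$ {\it finite} if $0<|P|<\infty$. In that case $\PW(P)\subset A(\G)$,
because $\widehat u=P\widehat u$ is a product of two square integrable fields.
The {\it kernel} of $P$ is the function $p\in\PW(P)$ with $\widehat p=P$. It is
positive definite, and
$$
p(x)=\<R(x)p,p\>,\qquad p(\e)=\|p\|_2^2=|P| .
$$
Multiplying $\m$ by a constant divides $|P|$ and all convolution kernels by that
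constant. Our statements are invariant under this change.

\begin{Definition}
The {\it sum} $P\boxplus Q$ of two finite bands is the band whose Paley--Wiener
space is the closed linear span of the pointwise products $uv$, with
$u\in\PW(P)$ and $v\in\PW(Q)$.
\end{Definition}

A measurable set $A\subset\wG$ is identified with the central band $1_A$. A band
is central exactly when its Paley--Wiener space is also right-invariant, so the
sum of two sets is a set.

\begin{Example}\label{examples}
1. If $\G$ is Abelian, $A\boxplus B=\{1_A*1_B>0\}$ is the essential sumset.

2. If $\G$ is compact and $\m(\G)=1$, then $|A|=\sum_{\xi\in A}(\dim\xi)^2$. The
set $A\boxplus B$ consists of the irreducible constituents of the
$\xi\otimes\eta$ with $\xi\in A$, $\eta\in B$.

3. On the Heisenberg group $\mathbb C^n\times\mathbb R$, the Plancherel measure is
$c|\lambda|^nd\lambda$. Let $P_r(\lambda)$ be the projection onto the vacuum for
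$0<\lambda<r$, and zero otherwise. Then $\PW(P_r)$ consists of the square
integrable CR functions with central frequency in $[0,r]$. Hence
$P_r\boxplus P_r\le P_{2r}$, and \eqref{doubling} holds with $K=2^{n+1}$.

4. The holomorphic square integrable forms of weight $n\ge2$ on the disc form a
left-invariant subspace of $L^2({\rm SL}_2(\mathbb R))$, of size $c(n-1)$.
Products have weight $2n$, so \eqref{doubling} holds with $K=3$.
\end{Example}

To work with sums, introduce the unitary operator $(WF)(y,z):=F(y,zy)$ on
$L^2(\G\times\G)$, and put
$$
\Delta(a):=W^*(a\otimes1)W,\qquad a\in\mathscr B(\wG).
$$
This is the usual comultiplication: it is a normal $^*$-morphism, and
$\Delta(R(x))=R(x)\otimes R(x)$. For every band $S$ and $u,v\in L^2(\G)$,
\begin{equation}\label{diag}
\|\Delta(S)(u\otimes v)\|^2=\int_\G\big\|S\big[u(\cdot)\,v(z\,\cdot)\big]\big\|_2^2\,d\m(z).
\end{equation}

\begin{Lemma}\label{sum}
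Let $P,Q$ be finite bands with kernels $p,q$, and let $S$ be a band.
\begin{enumerate}
\item One has $P\boxplus Q\le S$ if and only if $\Delta(1-S)(P\otimes Q)=0$.
\item If $\|\Delta(1-S)(P\otimes Q)\|\le\delta<1$, then
$|S|\,\|pq\|_2^2\ge(1-\delta^2)^2|P|^2|Q|^2$.
\item One has $|P\boxplus Q|\ge|Q|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. Let $u\in\PW(P)$ and $v\in\PW(Q)$. By \eqref{diag},
$\Delta(1-S)(u\otimes v)=0$ means that $u(\cdot)v(z\,\cdot)\in\PW(S)$ for almost
every $z$. Since $u$ is bounded, this vector depends continuously on $z$, so the
condition then holds for every $z$. As $\PW(Q)$ is left-invariant, the claim
follows.

2. We may assume $|S|<\infty$. Let $F$ be the unit vector proportional to
$p\otimes q$. The normal state $a\mapsto\<\Delta(a)F,F\>$ takes the value
$w(x):=p(x)q(x)/(|P||Q|)$ at $R(x)$, so it equals $\omega_w$. Therefore
$1-\delta^2\le\omega_w(S)=\TT(S\widehat w)\le|S|^{1/2}\|w\|_2$.

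3. Take $S=P\boxplus Q$ and $\delta=0$, and use $\|pq\|_2^2\le|P|^2|Q|$.
\end{proof}

For sets of characters of a finite group, point 3 is due to Sellke \cite{Se1}.
Point 1 suggests a stable version of the doubling constant, in which a fraction
$\delta^2$ of the energy of the products may escape:
$$
K_\delta(P):=\inf\Big\{\frac{|S|}{|P|}\ \Big|\ S\text{ a band},\
\|\Delta(1-S)(P\otimes P)\|\le\delta\Big\}.
$$
Thus $K_\delta(P)\le K_0(P)=|P\boxplus P|/|P|$.

\subsection{Bohr sets}

For a band $P$ set $\ell_P(x):=\|(R(x)-1)P\|$, so that
$Z_\eps(P)=\{\ell_P\le\eps\}$. In other words, $x\in Z_\eps(P)$ exactly when the
Bernstein inequality
$$
\|u(\cdot\,x)-u\|_2\le\eps\|u\|_2
$$
holds for {\it every} $u\in\PW(P)$. The function $\ell_P$ is lower
semicontinuous, and it satisfies $\ell_P(x^{-1})=\ell_P(x)$ and
$\ell_P(xy)\le\ell_P(x)+\ell_P(y)$.

\begin{Lemma}\label{uncertainty}
If $P$ is any band and $Z\subset Z_1(P)$ has finite positive measure, then
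$\m(Z)|P|\le4$. If $P$ is finite, then $Z_1(P)$ is compact.
\end{Lemma}

\begin{proof}
For $x\in Z_1(P)$ and $u\in\PW(P)$ one has ${\rm Re}\<R(x)u,u\>\ge\|u\|^2/2$. Put
$f:=1_Z/\m(Z)$. Averaging over $Z$ gives $\|\widehat fu\|\ge\|u\|/2$, that is,
$P\le4P\widehat f^{\,*}\widehat fP$. Taking traces, $|P|\le4\|f\|_2^2=4/\m(Z)$.

If $P$ is finite, the choice $u=p$ shows that $|p|\ge|P|/2$ on the closed set
$Z_1(P)$. Since $p\in\mathcal C_0(\G)$, this set is compact.
\end{proof}

%---------------------------------------------------------------
\section{Bands of small doubling}\label{bands}
%---------------------------------------------------------------

This section contains the inverse theorem for general bands, its converse, and
two consequences.

\subsection{The inverse theorem}

\begin{Theorem}\label{main}
Let $P$ be a finite band on an admissible group $\G$, with
$|P\boxplus P|\le K|P|$.
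\begin{enumerate}
\item There are a $K^C$-approximate group $\Lambda\subset\G$ and a continuous
positive definite function $k$, vanishing outside $\Lambda$, such that
$$
K^{-C}\le\m(\Lambda)|P|\le K^C,\qquad P\le\widehat k,\qquad
\TT(\widehat k)=k(\e)\le K^C|P| .
$$
\item For every $0<\eps\le1$,
$$
\exp\big(-(K/\eps)^C\big)\le\m\big(Z_\eps(P)\big)\,|P|\le4 .
$$
\end{enumerate}
\end{Theorem}

\begin{Remark}
The exponential in point 2 cannot be removed. If $P$ is a basis of the dual of
$(\mathbb Z/2)^n$, one may take $K=n$, while $Z_1(P)=\{\e\}$ and
$\m(Z_1(P))|P|=n2^{-n}$.
\end{Remark}

The proof uses three lemmas. The first one finds the approximate group.

\begin{Lemma}\label{cell}
Let $|P|=1$, and suppose that $\|\Delta(1-S)(P\otimes P)\|\le1/2$ for some band
$S$ with $|S|\le K$. Then there are a $K^C$-approximate group $\Gamma$, a point
$x_0$ and an open set $E\subset x_0\Gamma$ such that
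$$
K^{-C}\le\m(E)\le\m(\Gamma)\le K^C,\qquad |p|^2>\frac1{4K}\ \text{ on }E .
$$
The unit vector $h:=p1_E/\|p1_E\|_2$ satisfies $\|Ph\|_2^2\ge K^{-C}$.
\end{Lemma}

\begin{proof}
We have $|p|\le1$ and $\|p\|_2=1$, and Lemma \ref{sum} gives
$\int|p|^4d\m\ge1/(2K)$. The set $\Omega:=\{|p|^2>1/(4K)\}$ is open, symmetric
and relatively compact. Its complement contributes at most $1/(4K)$ to
$\int|p|^4d\m$. Hence
$$
\frac1{4K}\le\int_\Omega|p|^2d\m\le\m(\Omega)\le4K .
$$
Put $g:=p1_\Omega$. Since $g(x^{-1})=\overline{g(x)}$, the bounded operator
$\widehat g$ is self-adjoint. By \eqref{pairing} and the Cauchy--Schwarz
inequality for the state $\omega_p$,
$$
(4K)^{-2}\le\omega_p(\widehat g)^2\le\omega_p(\widehat g^{\,2})
\le\|g*g\|_2\le\|1_\Omega*1_\Omega\|_2 .
$$
Thus $\|1_\Omega*1_\Omega\|_2^2\ge(4K)^{-7}\m(\Omega)^3$. Apply Theorem \ref{bsg}
and set $E:=\Omega\cap x_0\Gamma$. Finally, $p$ is a unit vector of $\PW(P)$, so
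$\|Ph\|_2^2\ge|\<h,p\>|^2=\int_E|p|^2d\m\ge\m(E)/(4K)$.
\end{proof}

The second lemma turns a single localised vector which correlates with $P$ into
a bound on the whole of $P$.

\begin{Lemma}\label{majorant}
Let $P,S$ be finite bands with $\|\Delta(1-S)(P\otimes P)\|\le\delta$. Let
$h\in L^2(\G)$ be a bounded unit vector which vanishes outside a relatively
compact set $E$. Denote by $s$ the kernel of $S$, and put
$$
k(x):=s(x)\,\<h,R(x)h\> .
$$
Then $k$ is continuous and positive definite, it vanishes outside $E^{-1}E$,
$k(\e)=|S|$, and
\begin{equation}\label{key}
\|Ph\|_2^2\;P\ \le\ 2\widehat k+2\delta^2 .
\end{equation}
\end{Lemma}

\begin{proof}
The function $k$ is a product of two continuous positive definite functions, and
the second factor vanishes outside $E^{-1}E$. Let $u\in\mathcal C_{\rm c}(\G)$.
By \eqref{diag},
$$
\|\Delta(S)(u\otimes h)\|^2=\iiint u(y)h(zy)\,s(y^{-1}x)\,
\overline{u(x)h(zx)}\,d\m(y)\,d\m(x)\,d\m(z).
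$$
The integrand is bounded and compactly supported, and
$\int h(zy)\overline{h(zx)}\,d\m(z)=\<h,R(y^{-1}x)h\>$. So the right-hand side
equals $\<u*k,u\>=\<\widehat ku,u\>$. Now write $1=\Delta(S)+\Delta(1-S)$ and use
$\|(P\otimes P)\Delta(1-S)\|\le\delta$:
$$
\|Pu\|\,\|Ph\|=\|(P\otimes P)(u\otimes h)\|\le\<\widehat ku,u\>^{1/2}+\delta\|u\| .
$$
Squaring gives \eqref{key} on the dense subspace $\mathcal C_{\rm c}(\G)$.
\end{proof}

The third lemma extracts almost-periods from a majorant.

\begin{Lemma}\label{periods}
Let $M\ge2$ and $0<\eps\le1$, and let $\Lambda$ be an $M$-approximate group. Let
$k$ be continuous, positive definite and zero outside $\Lambda$, with
$k(\e)\m(\Lambda)\le M$. If a band $P$ satisfies $P\le\widehat k+\eps^2/8$, then
$$
\m\big(Z_\eps(P)\cap\Lambda^2\big)\ge\exp\big(-(M/\eps)^C\big)\,\m(\Lambda).
$$
\end{Lemma}

\begin{proof}
Normalise $\m(\Lambda)=1$ and put $\eta:=\eps^2/4$. Write $k(x)=\<\rho(x)v,v\>$,
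where $\rho$ is a unitary representation on a Hilbert space $\mathcal H$ and
$\|v\|^2=k(\e)\le M$. The operator
$$
J:\mathcal H\to L^2(\Lambda^2),\qquad (Jw)(y):=\<\rho(y)w,v\>,
$$
has Hilbert--Schmidt norm $\m(\Lambda^2)^{1/2}\|v\|\le M$. For $x\in\Lambda$, the
function $R(x)k$ vanishes outside $\Lambda^2$ and equals $J\rho(x)v$ there.

Let $\sigma:=\eta/(4M)$, and let $\Pi$ be the spectral projection of $J^*J$ for
$(\sigma^2,\infty)$. Its rank $r$ is at most $16M^4/\eta^2$, and
$\|J(1-\Pi)\|\le\sigma$. The ball of radius $M^{1/2}$ in the range of $\Pi$ can
be partitioned into at most $(9M^3/\eta)^{2r}$ Borel sets of diameter at most
$\eta/(2M^2)$. Hence there is a Borel set $Y\subset\Lambda$ with
$$
\m(Y)\ge(9M^3/\eta)^{-2r}\ge\exp\big(-(M/\eps)^C\big)
$$
such that all the vectors $\Pi\rho(x)v$, $x\in Y$, lie in the same piece. For
$x,y\in Y$,
$$
\|R(y^{-1}x)k-k\|_1\le M^{1/2}\big\|J\big(\rho(x)v-\rho(y)v\big)\big\|_2
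\le M^{1/2}\Big(\frac{\eta}{2M}+2\sigma M^{1/2}\Big)\le\eta .
$$
Set $T:=R(y^{-1}x)-1$. Then $T\widehat k$ is the Fourier transform of $Tk$, so
$\|T\widehat k\|\le\eta$. Consequently
$$
\|TP\|^2=\|TPT^*\|\le\|T\widehat kT^*\|+\eps^2/2\le2\eta+\eps^2/2=\eps^2 .
$$
Thus $y^{-1}Y\subset Z_\eps(P)\cap\Lambda^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Normalise $|P|=1$ and take $S:=P\boxplus P$. By Lemma \ref{sum},
$\Delta(1-S)(P\otimes P)=0$. Let $\Gamma,E,h$ be given by Lemma \ref{cell}, and
put $\Lambda:=\Gamma^2$, so that $E^{-1}E\subset\Lambda$. Apply Lemma
\ref{majorant} with $\delta=0$, and multiply the resulting function by
$2/\|Ph\|_2^2\le K^C$. This proves point 1.

The lower bound in point 2 follows from point 1 and Lemma \ref{periods}, with
$M=K^C$. The upper bound is Lemma \ref{uncertainty}.
\end{proof}

\subsection{The converse}

The conclusion of Theorem \ref{main} is stable under small perturbations of $P$,
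whereas $|P\boxplus P|$ is not. With the constants $K_\delta$ we get an
equivalence.

\begin{Theorem}\label{iff}
For a family $\mathcal P$ of finite bands, possibly on different admissible
groups, the following are equivalent:
\begin{enumerate}
\item $\sup_{P\in\mathcal P}K_\delta(P)<\infty$ for every $\delta>0$;
\item $\inf_{P\in\mathcal P}\m(Z_\eps(P))\,|P|>0$ for every $\eps>0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume 1, fix $\eps\le1$ and normalise $|P|=1$. Choose $K\ge2$ larger than all
the $K_{1/2}(P)$. Lemma \ref{cell} gives $\Gamma,E,h$ with
$\|Ph\|_2^2\ge\alpha$, where $\alpha=K^{-C}$ does not depend on $P$. Put
$\delta:=\eps\sqrt\alpha/4$, and choose $K'\ge2$ larger than all the
$K_\delta(P)$. Lemma \ref{majorant} gives a function $k$ vanishing outside
$\Gamma^2$, with $k(\e)\le K'$ and
$$
P\le2\widehat k/\alpha+\eps^2/8 .
$$
Lemma \ref{periods}, with $M=K^CK'$, yields 2.

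Assume 2. For $\eps\le1$ put $Z:=Z_\eps(P)$ and $f:=1_Z/\m(Z)$. Since $Z$ is
symmetric, $\widehat f$ is a self-adjoint contraction. For $x\in Z$ one has
$\|(R(x)\otimes R(x)-1)(P\otimes P)\|\le2\eps$, and averaging gives
$\|\Delta(1-\widehat f\,)(P\otimes P)\|\le2\eps$. Let $S$ be the spectral
projection of $\widehat f$ for $[1/2,1]$. Then $S\le4\widehat f^{\,2}$ and
$1-S\le4(1-\widehat f\,)^2$. So $|S|\le4/\m(Z)$ and
$\|\Delta(1-S)(P\otimes P)\|\le4\eps$. This proves
\begin{equation}\label{Kdelta}
K_{4\eps}(P)\le\frac4{\m(Z_\eps(P))\,|P|}\,,
\end{equation}
and 1 follows.
\end{proof}

Every approximate group appears in this correspondence.

\begin{Proposition}\label{converse}
For every $K$-approximate group $\Lambda$ there is a band $P$ such that
$1/(2K)\le\m(\Lambda)|P|\le2K$ and, for $0<\eps\le1$,
$$
\exp\big(-(K/\eps)^C\big)\m(\Lambda)\le\m\big(Z_\eps(P)\cap\Lambda^4\big)
\le\m\big(Z_\eps(P)\big)\le8K\m(\Lambda).
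$$
Moreover $K_\eps(P)\le\exp((K/\eps)^C)$. If $\Lambda$ is invariant under
conjugation, then $P$ is a subset of $\wG$.
\end{Proposition}

\begin{proof}
Normalise $\m(\Lambda)=1$ and put $k:=1_\Lambda*1_\Lambda$. Then
$0\le\widehat k\le1$ and $\TT(\widehat k)=k(\e)=1$. Since $k$ has integral $1$
and vanishes outside $\Lambda^2$, we have $\TT(\widehat k^2)=\|k\|_2^2\ge1/K$.

Let $P$ be the spectral projection of $\widehat k$ for $[1/(2K),1]$. Then
$P\le2K\widehat k$ and $\widehat k^2\le P+\widehat k/(2K)$. Taking traces gives
the bounds on $|P|$. Now apply Lemma \ref{periods} to $2Kk$ and $\Lambda^2$, and
then use Lemma \ref{uncertainty} and \eqref{Kdelta}. If $\Lambda$ is invariant
under conjugation, then $\widehat k$ is central, and so is $P$.
\end{proof}

\begin{Remark}
The arguments above involve only the right von Neumann algebra of $\G$, its
Plancherel trace and $\Delta$. So Section \ref{bands} remains valid for all second
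countable unimodular groups, with $|P|$ the von Neumann dimension of $\PW(P)$.
\end{Remark}

\subsection{Cells and pseudo-differential operators}

Theorem \ref{main} carries the structure theory of approximate groups over to
bands. We recall two statements about an $M$-approximate group $U$.

Carolino \cite{Ca} (see also \cite{TT}) proved that $U$ is covered by $O_M(1)$
left cosets of a subgroup $\HH$ having a compact normal subgroup
$\NN\subset U^4$, such that $\HH/\NN$ is a Lie group of dimension $O_M(1)$. In a
discrete group, \cite[Theorem 1.6]{BGT} gives the same with $\HH/\NN$ nilpotent,
of rank and step $O_M(1)$. The bounds supplied by these two sources are not
effective, and we use them only in the next corollary.

\begin{Corollary}\label{nil}
Let $P$ be as in Theorem \ref{main} and let $0<\eps\le1$. Then $\ell_P$ is
continuous, and $U:=\{\ell_P<\eps/4\}$ is an $\exp((K/\eps)^C)$-approximate group
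with $\m(U)|P|\ge\exp(-(K/\eps)^C)$.

The set $U$ is covered by $O_{K,\eps}(1)$ left cosets of a subgroup $\HH$ having
a compact normal subgroup $\NN\subset Z_\eps(P)$, such that $\HH/\NN$ is a Lie
group of dimension $O_{K,\eps}(1)$. If $\G$ is discrete, $\HH/\NN$ can be taken
nilpotent, of rank and step $O_{K,\eps}(1)$.
\end{Corollary}

\begin{proof}
Write $Z_t:=Z_t(P)$. Each $Z_t$ with $t>0$ has positive measure, so
$Z_{2t}\supset Z_tZ_t^{-1}$ is a neighbourhood of $\e$. Being subadditive and
symmetric, $\ell_P$ is therefore continuous.

Let $t:=\eps/4$, and let $X\subset Z_{2t}$ be maximal such that the sets
$xZ_{t/3}$, $x\in X$, are disjoint. They all lie in $Z_1$, so Theorem \ref{main}
gives $\#X\le\m(Z_1)/\m(Z_{t/3})\le\exp((K/\eps)^C)$. By maximality,
$U^2\subset Z_{2t}\subset XZ_{2t/3}\subset XU$. The remaining claims follow from
$Z_{t/3}\subset U$, from $U^4\subset Z_\eps$, and from the two quoted theorems.
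\end{proof}

In Example \ref{examples}.3, with the usual normalisation, the vacuum coefficient
is $e^{i\lambda t-\lambda|z|^2/4}$. So $Z_\eps(P_r)$ is comparable to the box
$\{|z|\le\eps r^{-1/2},\ |t|\le\eps r^{-1}\}$, and non-commutative nilpotent cells
do occur.

\medskip
For a bounded measurable function $g$ on $\G$, the symbol $g(x)P(\xi)$ is
quantized in \cite{MR} as $\Op(g\otimes P)u=g\cdot(Pu)$. Its norm is determined by
the cells $x\Lambda$, with polynomial constants.

\begin{Corollary}
In Theorem \ref{main}, $\Lambda$ can be chosen so that, for all
$g\in L^\infty(\G)$,
$$
K^{-C}|P|\sup_{x\in\G}\int_{x\Lambda}|g|^2d\m\ \le\ \|\Op(g\otimes P)\|^2\ \le\
K^{C}|P|\sup_{x\in\G}\int_{x\Lambda}|g|^2d\m .
$$
\end{Corollary}

\begin{proof}
Keep the notation of the proof of Theorem \ref{main}, with $|P|=1$. Since
$|k|\le k(\e)1_\Lambda$,
$$
\|P(\bar gu)\|^2\le\<\widehat k(\bar gu),\bar gu\>\le
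k(\e)\iint_{y^{-1}x\in\Lambda}|g(x)u(y)|\,|g(y)u(x)|\,d\m(x)\,d\m(y).
$$
The Cauchy--Schwarz inequality and the symmetry of $\Lambda$ give the upper bound.

Testing on the unit vector $p(y^{-1}\cdot)\in\PW(P)$ gives
$4K\|\Op(g\otimes P)\|^2\ge\int_{yE}|g|^2d\m$. Integrate over
$y\in x\Lambda E^{-1}$, a set of measure at most $\m(\Gamma^3)\le K^C$. The
integral of the right-hand side is at least $\m(E)\int_{x\Lambda}|g|^2d\m$, and
$\m(E)\ge K^{-C}$.
\end{proof}

%---------------------------------------------------------------
\section{Subsets of the unitary dual}
%---------------------------------------------------------------

For central bands the converse holds for the exact doubling constant, and the
Bohr sets can be analysed directly. All the bounds from now on are effective.

\subsection{Duality}

For a compact set $Z\subset\G$ define its $\eps$-annihilator
$$
Z^\perp_\eps:=\big\{\xi\in\wG\mid\|\xi(x)-1\|\le\eps\ \text{ for all }x\in Z\big\}.
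$$
By strong continuity it is enough to test a countable dense subset of $Z$. Hence
$Z^\perp_\eps$ is measurable. Describing a set of small doubling by its double
annihilator goes back to the Abelian theory \cite{GR}.

\begin{Theorem}\label{duality}
Let $A\subset\wG$ satisfy $0<|A|<\infty$, and let $0<\eps\le1/2$. Put
$Z:=Z_\eps(A)$ and $B:=Z^\perp_\eps$. Then $Z$ is compact and invariant under
conjugation, and $A\subset B$ up to a null set.
\begin{enumerate}
\item If $\m(Z)>0$, then $|A\boxplus A|\le|B\boxplus B|\le4/\m(Z)$.
\item If $|A\boxplus A|\le K|A|$, then $|B|\le|B\boxplus B|\le\exp((K/\eps)^C)|A|$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Compactness is Lemma \ref{uncertainty}, and $\ell_A$ is a class function because
$A$ is central. The inclusion $A\subset B$ follows by testing a countable dense
subset of $Z$.

Suppose $\m(Z)>0$. Since $Z\subset Z_\eps(B)$, Lemma \ref{uncertainty} shows that
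$B$ is a finite band. Fix $x\in Z$, and let $S$ be the spectral projection of
$|R(x)-1|$ for $[0,2\eps]$. The operator $R(x)\otimes R(x)$ commutes with
$1_B\otimes1_B$, and on the range of this projection it is within $2\eps$ of the
identity. Hence $\Delta(1-S)(1_B\otimes1_B)=0$. By Lemma \ref{sum},
$B\boxplus B\le S$, and so $x\in Z_{2\eps}(B\boxplus B)$. Thus
$Z\subset Z_1(B\boxplus B)$, and Lemma \ref{uncertainty} gives point 1. Point 2
follows from point 1, Lemma \ref{sum} and Theorem \ref{main}.
\end{proof}

\begin{Remark}
By Theorem \ref{duality} and Corollary \ref{nil}, a set of small doubling in
$\wG$ is a dense subset of the annihilator of a conjugation-invariant approximate
subgroup of $\G$, whose measure is comparable to $1/|A|$. Conversely, let
$\Lambda$ be a conjugation-invariant $K$-approximate group. Proposition
\ref{converse} and point 1 produce a set of doubling at most $\exp(K^C)$ whose
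Bohr sets are commensurable with $\Lambda$. This is an approximate and
non-commutative form of the Pontryagin correspondence between compact open
subgroups and their annihilators.
\end{Remark}

\subsection{The structure theorem}

Let $\HH$ be a closed normal subgroup of $\G$ and let $Q\subset\widehat\HH$ be
closed. We say that $\xi\in\wG$ {\it lies over} $Q$ if every irreducible
representation weakly contained in $\xi|_\HH$ belongs to $Q$.

\begin{Theorem}\label{structure}
Let $A\subset\wG$ satisfy $0<|A|<\infty$ and $|A\boxplus A|\le K|A|$. There are
normal subgroups $\NN\subset\HH$ of $\G$, with $\NN$ compact and $\HH$ open, and
a closed $\G$-invariant set $Q\subset\widehat{\HH/\NN}$, with the following
properties.
\begin{enumerate}
\item $\HH/\NN=\LL\,\DD$, where $\LL$ is a compact connected semisimple Lie group,
possibly trivial, and $\DD$ is central in $\HH/\NN$. So each element of $Q$ is
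given by a highest weight of $\LL$ and a character of $\DD$.
\item The set $B$ of all $\xi\in\wG$ lying over $Q$ contains $A$ up to a null
set, and $|B|\le|B\boxplus B|\le\exp(K^C)|A|$.
\item $Q$ is the $\frac1{20}$-annihilator in $\widehat\HH$ of the compact set
$Z:=Z_{1/20}(A)\subset\HH$.
\end{enumerate}
\end{Theorem}

The commutator argument below is the classical one from the proof of Jordan's
theorem; compare \cite{BG}.

\begin{proof}
Let $\eps:=1/20$, let $\rho$ be the restriction of $R$ to $\PW(A)$, and put
$\ell(x):=\ell_A(x)=\|\rho(x)-1\|$. With $[x,y]:=xyx^{-1}y^{-1}$ one has
$$
\ell([x,y])\le2\ell(x)\ell(y),\qquad\ell([x,y])\le2\min\{\ell(x),\ell(y)\}.
$$
The kernel $\NN$ of $\rho$ is compact. A unitary operator all of whose powers are
within distance $1$ of the identity is the identity. Therefore
\begin{equation}\label{nss}
\text{every subgroup on which $\ell\le1$ is contained in $\NN$.}
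\end{equation}
The function $\ell$ is continuous, by the first paragraph of the proof of
Corollary \ref{nil}. So $\G/\NN$ has no small subgroups, and it is a Lie group
\cite{MZ}. In Steps 1--3 we replace $\G$ by $\G/\NN$. The compact sets
$\{\ell\le t\}$, $0<t\le1$, then form a basis of neighbourhoods of $\e$.

\medskip
{\it Step 1: the subgroup $\LL$.} The representation $\rho$ is faithful and norm
continuous. Hence $X\mapsto\|d\rho(X)\|$ is an ${\rm Ad}(\G)$-invariant norm on
the Lie algebra $\mathfrak g$, and ${\rm Ad}(\G)$ preserves a scalar product. It
follows that $\mathfrak g=\mathfrak l\oplus\mathfrak z$, where $\mathfrak z$ is
the centre and $\mathfrak l=[\mathfrak g,\mathfrak g]$ is compact semisimple. The
connected subgroup $\LL$ with Lie algebra $\mathfrak l$ is compact and normal. Set
$$
Y:=\{c\in\G\mid c\text{ centralises }\LL,\ \ell(c)\le4\eps\}.
$$

{\it Step 2: $Z\subset\LL Y$.} Let $x\in Z$. In the above norm
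$\|{\rm Ad}(x)-1\|\le2\eps$, so the eigenvalues of ${\rm Ad}(x)$ are of the form
$e^{i\theta}$ with $|\theta|\le3\eps$. Since $6\eps<\pi$, these angles add under
brackets of eigenvectors. The principal logarithm of ${\rm Ad}(x)|_{\mathfrak l}$
is therefore a derivation, and equals ${\rm ad}X$ for some $X\in\mathfrak l$.
Thus $x=\exp(X)\,c$, where $c$ centralises $\LL$.

Choose a maximal torus of $\LL$ whose Lie algebra contains $X$, and regard roots
and weights as real linear forms. Every root $\beta$ satisfies
$|\beta(X)|\le3\eps$. On an $\LL$-isotypic component
$\mathcal H_\pi\otimes\mathcal K_\pi$ of $\rho$ we have
$$
\rho(c)=1\otimes V_\pi,\qquad\rho(x)=\pi(\exp X)\otimes V_\pi
$$
for a unitary $V_\pi$. Consider the numbers $\mu(X)$, where $\mu$ runs over the
weights of $\pi$. Counted with multiplicity, they sum to zero. Any two weights are
joined by a chain of weights whose successive differences are roots. Hence
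$|\mu(X)|\le3\eps$ for some weight $\mu$. Restricting $\rho(x)$ to that weight
space gives $\|e^{i\mu(X)}V_\pi-1\|\le\eps$, and so $\|V_\pi-1\|\le4\eps$. This
holds for every $\pi$, so $c\in Y$.

\medskip
{\it Step 3: the elements of $Y$ commute.} Let $d\in Y$ and $X\in\mathfrak z$.
The elements $[\exp tX,d\,]=\exp t(X-{\rm Ad}(d)X)$ form a subgroup on which
$\ell\le8\eps$. It is trivial by \eqref{nss}. So $d$ centralises
$\exp\mathfrak z$ as well as $\LL$, and hence the identity component $\G_0$.

Given $c\in Y$, put $c_0:=c$ and $c_{n+1}:=[c_n,d\,]$. Then
$\ell(c_{n+1})\le\frac25\ell(c_n)$. So $c_n\in\G_0$ for large $n$, and then
$c_{n+1}=\e$. Suppose that $c_{n+1}=\e$ with $n\ge1$. Then $c_n$ commutes with
$d$, which gives $c_n^{\,j}=[c_{n-1},d^j]$ for all $j\in\mathbb Z$. Hence
$\ell(c_n^{\,j})\le2\ell(c_{n-1})\le8\eps$, and $c_n=\e$ by \eqref{nss}. By
descending induction, $[c,d\,]=c_1=\e$.

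\medskip
{\it Conclusion.} The subgroup $\DD$ generated by $Y$ is Abelian and normal, and
it centralises $\LL$. Returning to the original group, let $\HH$ be the preimage
of $\LL\DD$. It is normal, and it is open because it contains $Z$. Define $Q$ as
in point 3. It is closed and $\G$-invariant. Its elements are trivial on the
subgroup $\NN\subset Z$, by the argument which gave \eqref{nss}. Point 1 now
follows from Schur's lemma.

For $x\in\HH$, the norm $\|\xi(x)-1\|$ is the supremum of $\|\pi(x)-1\|$ over the
irreducible $\pi$ weakly contained in $\xi|_\HH$. Thus $B=Z^\perp_\eps$, and
point 2 is Theorem \ref{duality}.
\end{proof}

%---------------------------------------------------------------
\section{The case of finite groups}
%---------------------------------------------------------------

Now let $\G$ be finite, with $\m(\G)=1$. Then $|A|=\sum_{\xi\in A}(\dim\xi)^2$ and
$|\wG|=\#\G$. The semisimple factor disappears, and only Abelian structure is
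left.

\subsection{Sets of irreducible representations}

Let $\HH$ be a normal subgroup, and let $Q$ be a $\G$-invariant subset of the
Abelian group ${\rm Hom}(\HH,\mathbb T)$, written additively. Denote by $\wG(Q)$
the set of representations lying over $Q$. Its Paley--Wiener space is
$\bigoplus_{\chi\in Q}{\rm Ind}_\HH^\G\chi$. Therefore
\begin{equation}\label{induced}
|\wG(Q)|=[\G:\HH]\,\#Q,\qquad\wG(Q)\boxplus\wG(Q)\subset\wG(Q+Q).
\end{equation}
So if $Q$ has small doubling, then so does every dense subset of $\wG(Q)$. There
are no other examples.

\begin{Theorem}\label{finite}
Let $\G$ be a finite group and let $A\subset\wG$ be non-empty, with
$|A\boxplus A|\le K|A|$. Then there are a normal subgroup $\HH$ and a
$\G$-invariant set $Q\subset{\rm Hom}(\HH,\mathbb T)$ such that
\begin{equation}\label{fin}
A\subset\wG(Q),\qquad[\G:\HH]\,\#(Q+Q)\le M|A|,
\end{equation}
with $M=\exp(K^C)$. Conversely, \eqref{fin} implies that
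$|A\boxplus A|\le M|A|$, that $|\wG(Q)|\le M|A|$, and that $\#(Q+Q)\le M\,\#Q$.
\end{Theorem}

\begin{proof}
Apply Theorem \ref{structure}. Here $\LL$ is trivial, so $Q$ consists of linear
characters. Each $\chi\in Q+Q$ satisfies $|\chi-1|\le1/10$ on $Z\subset\HH$.
Parseval's identity for $1_Z$ on $\HH$ gives
$\#(Q+Q)\,(\frac9{10}\#Z)^2\le\#\HH\,\#Z$. Hence
$[\G:\HH]\,\#(Q+Q)\le2/\m(Z)$, and Theorem \ref{main} yields \eqref{fin}. The
converse statements follow from \eqref{induced}.
\end{proof}

By the Green--Ruzsa theorem \cite{GR}, the set $Q$ is contained in a coset
progression of rank $O_K(1)$ and cardinality $O_K(\#Q)$.

\begin{Remark}
The loss in Theorem \ref{finite} has to be exponential. Let $\G=({\rm Alt}_5)^n$,
and let $A$ consist of the irreducible representations which are non-trivial on
exactly one factor. Then $|A|=59n$ and $|A\boxplus A|\le|A|^2$, so one may take
$K=59n$. The kernels of the elements of $A$ intersect trivially. If
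$A\subset\wG(Q)$, the normal subgroup $\HH$ is therefore Abelian, hence trivial.
So $M\ge60^n/(59n)$.
\end{Remark}

\subsection{McKay graphs of large diameter}

Let $\pi$ be a faithful self-dual representation of $\G$, and let $A$ consist of
its irreducible constituents and the trivial representation. The {\it McKay graph}
of $\pi$ has vertex set $\wG$, with $\xi$ joined to the constituents of
$\xi\otimes\pi$. It is connected, by Burnside's theorem.

Breuillard and Tointon \cite{BT} showed that a Cayley graph of large diameter
forces a large virtually Abelian quotient. We obtain a dual statement, using
their scheme of locating a scale of bounded doubling.

\begin{Corollary}
For all $0<\gamma,\eta<1$ there is $c>0$ with the following property. If the
McKay graph of $\pi$ has diameter $D\ge(\#\G/|A|)^\gamma$, then $\G$ has an
Abelian normal subgroup of order at least $c\,D^{1-\eta}$.
\end{Corollary}

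\begin{proof}
We may assume that $J:=\lfloor\eta\log_2D\rfloor\ge1$, since otherwise the trivial
subgroup will do. Let $A_r$ be the $r$-fold sum of $A$. Since
$|A_{2^J}|\le\#\G\le D^{1/\gamma}|A|$, there is $r=2^j$ with $0\le j<J$ such that
$$
|A_r\boxplus A_r|=|A_{2r}|\le D^{1/(\gamma J)}|A_r|\le2^{2/(\gamma\eta)}|A_r| .
$$
Theorem \ref{finite} gives a normal subgroup $\HH$ with $[\G:\HH]\le M|A_r|$,
where $M=M(\gamma,\eta)$. The restriction of $\pi$ to $\HH$ is faithful and is a
sum of linear characters, so $\HH$ is Abelian.

The ball of radius $r$ about a vertex $\xi$ is $\{\xi\}\boxplus A_r$, and its size
is at least $|A_r|$ by Lemma \ref{sum}. Along a geodesic of length $D$ one can
place at least $D/(3r)$ disjoint balls of this radius. Hence
$|A_r|\le3r\,\#\G/D$. Since $r\le D^\eta$, we conclude that
$\#\HH\ge D/(3Mr)\ge D^{1-\eta}/(3M)$.
\end{proof}

The exponent of $D$ cannot exceed $1$, as cyclic groups show.

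\begin{thebibliography}{99}

\bibitem{BCZ} C. Bachoc, A. Couvreur and G. Z\'emor, Towards a function field
version of Freiman's theorem, {\it Algebr. Comb.} {\bf 1} (2018).

\bibitem{BWZ} M. Borello, W. Willems and G. Zini, On ideals in group algebras: an
uncertainty principle and the Schur product, arXiv:2202.12621.

\bibitem{BG} E. Breuillard and B. Green, Approximate groups III: the unitary case,
{\it Turkish J. Math.} {\bf 36} (2012).

\bibitem{BGT} E. Breuillard, B. Green and T. Tao, The structure of approximate
groups, {\it Publ. Math. IH\'ES} {\bf 116} (2012), 115--221.

\bibitem{BT} E. Breuillard and M. Tointon, Nilprogressions and groups with
moderate growth, {\it Adv. Math.} {\bf 289} (2016).

\bibitem{Ca} P. K. Carolino, {\it The structure of locally compact approximate
groups}, Ph.D. thesis, UCLA, 2015.

\bibitem{CS} E. Croot and O. Sisask, A probabilistic technique for finding
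almost-periods of convolutions, {\it Geom. Funct. Anal.} {\bf 20} (2010).

\bibitem{Di} J. Dixmier, {\it $C^*$-Algebras}, North-Holland, 1977.

\bibitem{Ey} P. Eymard, L'alg\`ebre de Fourier d'un groupe localement compact,
{\it Bull. Soc. Math. France} {\bf 92} (1964), 181--236.

\bibitem{Fu} H. F\"uhr, {\it Abstract Harmonic Analysis of Continuous Wavelet
Transforms}, Lecture Notes in Math. 1863, Springer, 2005.

\bibitem{GR} B. Green and I. Ruzsa, Freiman's theorem in an arbitrary abelian
group, {\it J. Lond. Math. Soc.} {\bf 75} (2007), 163--175.

\bibitem{HLX} X.-D. Hou, K. H. Leung and Q. Xiang, A generalization of an addition
theorem of Kneser, {\it J. Number Theory} {\bf 97} (2002).

\bibitem{LST} M. Larsen, A. Shalev and P. H. Tiep, Representations and tensor
product growth, arXiv:2104.11716.

\bibitem{MR} M. M\u antoiu and M. Ruzhansky, Pseudo-differential operators, Wigner
transform and Weyl systems on type I locally compact groups, {\it Doc. Math.}
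{\bf 22} (2017).

\bibitem{MZ} D. Montgomery and L. Zippin, {\it Topological Transformation Groups},
Interscience, 1955.

\bibitem{Sa} T. Sanders, On a nonabelian Balog--Szemer\'edi-type lemma,
{\it J. Aust. Math. Soc.} {\bf 89} (2010).

\bibitem{Se1} M. Sellke, Covering ${\sf Irrep}(S_n)$ with tensor products and
powers, arXiv:2004.05283.

\bibitem{Se2} M. Sellke, Tensor quasi-random groups, arXiv:2103.11048.

\bibitem{Tao} T. Tao, Product set estimates for non-commutative groups,
{\it Combinatorica} {\bf 28} (2008), 547--594.

\bibitem{TT} R. Tessera and M. Tointon, A finitary structure theorem for
vertex-transitive graphs of polynomial growth, arXiv:1908.06044.

\end{thebibliography}

\end{document}
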